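\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathcal F}}
\def\VV{{\mathbf V}}
\def\dif{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The spaces of typical vertices of\\ finitely forcible graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon, the limit object of a convergent sequence of dense graphs, is finitely forcible if finitely many subgraph densities determine it. Glebov, Kr\'al' and Volec refuted a conjecture of Lov\'asz and Szegedy by finding a finitely forcible graphon whose space of typical vertices is not locally compact. We determine all spaces that occur: up to homeomorphism, they are the non-empty Polish spaces that are compact or uncountable. One finite family of graphs suffices to force all of them. We also show that every graphon can be made finitely forcible by changing it at a set of vertices of arbitrarily small measure, without changing the homeomorphism type of its space of typical vertices. This strengthens the universality theorem of Kr\'al', Lov\'asz, Noel and Sosnovec.
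\end{abstract}

\section{Introduction}

The theory of dense graph limits~\cite{BCLSV,LS06} describes large graphs by graphons, which are symmetric measurable functions from $[0,1]^2$ to $[0,1]$; the monograph~\cite{book} is the standard reference. This paper deals with finitely forcible graphons. These are the graphons determined by the densities of finitely many graphs, and they appear as unique solutions of extremal problems. Constant graphons are finitely forcible by the theory of quasirandom graphs~\cite{CGW}, and so are all step functions by a theorem of Lov\'asz and S\'os~\cite{LSos}.

Lov\'asz and Szegedy~\cite{LS11} measured the complexity of a graphon $W$ by the space $T(W)\subseteq L_1[0,1]$ of its typical vertices (see Section~\ref{sec:notation}). Their finitely forcible examples gave spaces such as an interval, the Cantor set and a convergent sequence, and they conjectured that $T(W)$ is compact and finite dimensional whenever $W$ is finitely forcible~\cite[Conjectures 9 and 10]{LS11}. Both conjectures are false. Glebov, Kr\'al' and Volec~\cite{GKV} constructed a finitely forcible graphon for which $T(W)$ is not locally compact, and Glebov, Klimo\v sov\'a and Kr\'al'~\cite{GKK} one for which it contains the Hilbert cube. Cooper, Kr\'al' and Martins~\cite{CKM} then proved that every graphon is a subgraphon of a finitely forcible graphon. Kr\'al', Lov\'asz, Noel and Sosnovec~\cite{KLNS} showed that the subgraphon can span a $1-\varepsilon$ fraction of the vertices.

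These results make $T(W)$ complicated, but they do not prescribe it. Each construction has several parts distinguished by their degrees, and all the parts contribute to $T(W)$. In particular, the resulting spaces are disconnected. In another direction, Zhang~\cite{Zhang} recently found a one-parameter family of non-constant real-analytic finitely forcible graphons. Our main result describes all the possible spaces. Recall that a space is {\em Polish} if it is separable and completely metrizable.

\begin{theorem}
\label{thm:main}
There is a finite family $\FF$ of graphs such that the following statements are equivalent for every topological space $X$.
\begin{itemize}
\item[\rm(i)] $X$ is homeomorphic to $T(W)$ for some graphon $W$.
\item[\rm(ii)] $X$ is homeomorphic to $T(W)$ for some graphon $W$ forced by $\FF$.
\item[\rm(iii)] $X$ is a non-empty Polish space that is compact or uncountable.
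\end{itemize}
\end{theorem}

Thus finite forcibility puts no restriction on the topology of $T(W)$. For instance, $T(W)$ can be homeomorphic to the Hilbert space $\ell_2$ or to the irrationals, in which case local compactness fails at every point. It can also be any non-empty compact metrizable space. (Without finite forcibility, compact spaces are realized by using the metric as a graphon; see~\cite{LS10,Chi}.)

The same construction gives a stronger form of universality.

\begin{theorem}
\label{thm:modify}
For every graphon $U$ and every $\varepsilon>0$, there are a finitely forcible graphon $W$ and a set $Y\subseteq[0,1]$ of measure at least $1-\varepsilon$ such that $W=U$ almost everywhere on $Y\times Y$ and $T(W)$ is homeomorphic to $T(U)$.

If an uncountable open set $O\subseteq T(U)$ is given in place of $\varepsilon$, then the same holds with $Y=\{x:U(x,\cdot)\notin O\}$.
\end{theorem}

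The theorem of~\cite{KLNS} is a special case. Put a given graphon on $[0,1-\varepsilon]^2$, a copy of the half graphon on $[1-\varepsilon,1]^2$ and zero elsewhere, and let $O$ consist of the typical rows with positive integral over $[1-\varepsilon,1]$.

The proofs replace the partitioned graphons of~\cite{GKV} by kernels whose vertices carry finitely many real-valued colors. We first force a colored kernel, and then hide the colors in a continuous perturbation of finite rank. We do not apply the universality theorems, but we borrow several ideas. Rooted constraints and their localization by polynomials in the degree come from~\cite{LSos,LS11,GKV}. Oscillating rows are the source of non-compactness in~\cite{LS10,GKV}. Storing a graphon in the digits of a real number, and finishing the forcing with the density of $C_4$, are ideas from~\cite{CKM}. A rational identity is used to determine the moments of a coordinate function also in~\cite{Zhang}.

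\section{Notation}
\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$. Graphs are finite and simple. Probability spaces are standard, and measurability refers to completed measures. A {\em kernel} on $(X,\mu)$ is a bounded symmetric measurable function $W:X^2\to\RR$, and a {\em graphon} is a kernel with values in $[0,1]$. If no space is specified, it is $[0,1]$ with the Lebesgue measure. The {\em density} of a graph $H$ in $W$ is
\[t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}\dif x_i.\]
A family $\FF$ {\em forces} a graphon $W$ if every graphon that has the same densities of the graphs of $\FF$ as $W$ has the same densities of all graphs. A graphon is {\em finitely forcible} if a finite family forces it. Induced densities lead to the same notion.

A map $\pi$ between probability spaces is {\em measure preserving} if the second measure is the image of the first. The kernel $W^\pi(x,y)=W(\pi(x),\pi(y))$ then has the same densities as $W$. We identify a bounded function $F$ on $X^2$ with the operator $(Fh)(x)=\int F(x,y)h(y)\dif y$. Products of such functions written without arguments are operator products. We set $(a\otimes b)(x,y)=a(x)b(y)$ and $a\odot b=a\otimes b+b\otimes a$. Inner products and orthogonality refer to $L_2$.

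The {\em row} of a vertex $x$ is $f^W_x=W(x,\cdot)$. For a graphon $W$ on $[0,1]$, the space $T(W)$ consists of those $f\in L_1[0,1]$ such that every neighborhood of $f$ contains the rows of a set of vertices of positive measure. In other words, it is the support of the distribution of a random row. Hence it is a non-empty Polish space, and it contains almost every row.

Let $X$ be a Polish space with a Borel probability measure $\mu$ of full support. A graphon $W$ on $(X,\mu)$ is {\em row-continuous} if the {\em row map} $x\mapsto f^W_x$ is a continuous map from all of $X$ to $L_1(\mu)$. Suppose that the row map is a closed embedding and $\pi:[0,1]\to X$ is measure preserving. Since $h\mapsto h\circ\pi$ is an isometric embedding of $L_1(\mu)$ in $L_1[0,1]$,
\begin{equation}
\label{eq:T}
T(W^\pi)=\{f^W_x\circ\pi:x\in X\},\quad\mbox{and this space is homeomorphic to $X$.}
\end{equation}
Conversely, every graphon can be represented on its space of typical vertices. This is the pure representation of Lov\'asz and Szegedy~\cite{LS10}; we include a proof of the form that we need.

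\begin{lemma}
\label{lm:pure}
Let $U$ be a graphon, let $\pi(x)=f^U_x$, and let $\mu_0$ be the distribution of $\pi$ on $X=T(U)$. There is a graphon $\overline U$ on $(X,\mu_0)$ whose row map is an isometric embedding and which satisfies $\overline U^\pi=U$ almost everywhere. If $X$ is countable, then it is compact.
\end{lemma}

\begin{proof}
For every measurable $I$, the integral $\int_I U(x,y)\dif y$ is a Borel function of $\pi(x)$. So $U$ is unchanged by taking the conditional expectation with respect to $\pi$ in the first variable and, by symmetry, in the second. Hence $U=\overline U^\pi$ almost everywhere for a graphon $\overline U$, and $\overline U(f,\cdot)\circ\pi=f$ for all $f$ outside a null set $N\subseteq X$. As $X\setminus N$ is dense, each $f\in N$ also equals $\overline f\circ\pi$ for some measurable $\overline f:X\to[0,1]$. Redefine $\overline U(f,f')=\overline U(f',f)=\overline f(f')$ for $f\in N$ and $f'\notin N$. The row map is now an isometric embedding.

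If $X$ is countable, then the $[0,1]$-valued functions form a compact subset of $L_1(\mu_0)$, being a continuous image of $[0,1]^X$. The complete space $X$ is isometric to a subset of it, and so is compact.
\end{proof}

We use the following standard facts on a Polish space $X$; see~\cite{Kechris}. The space $X$ has a closed embedding in $\RR^{\NN}$. All but countably many of its points are {\em condensation points}, i.e., all their neighborhoods are uncountable. If $X$ is uncountable, it contains a Cantor set. Every Borel probability measure on $X$ is inner regular with respect to compact sets, and is an image of any atomless standard probability space. An injective Borel map between Borel subsets of Polish spaces has a Borel image and a Borel inverse.

The last lemma of this section provides a single continuous coordinate that distinguishes almost all points.

\begin{lemma}
\label{lm:coordinate}
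Let $\mu$ be a Borel probability measure on a Polish space $X$. There are a bounded continuous function $g:X\to\RR$ and a Borel map $\iota:\RR\to X$ such that $\iota(g(x))=x$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $B_1,B_2,\ldots$ be a base of $X$. For $n,j\ge1$, let $G_{n,j}$ be the set of bounded continuous functions $g$ for which there are compact sets $I\subseteq B_n$ and $I'\subseteq X\setminus B_n$ with $\mu(I\cup I')>1-2^{-n-j}$ and $g(I)\cap g(I')=\emptyset$. This set is open in the supremum norm. To see that it is dense, approximate a given $g$ within $\delta$ by a Borel function $h$ with finitely many values, none of which is attained both on $B_n$ and outside $B_n$. Choose compact subsets of the level sets of $h$ with total measure greater than $1-2^{-n-j}$. By Tietze's theorem, the restriction of $h-g$ to their union extends to a continuous function of norm at most $\delta$. Adding this function to $g$ gives an element of $G_{n,j}$.

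By Baire's theorem, some $g$ lies in all the sets $G_{n,j}$. Let $X_j$ be the intersection over $n$ of the corresponding sets $I\cup I'$. Then $\mu(X_j)\ge1-2^{-j}$ and $g$ is injective on $X_j$. So $g$ is injective on the Borel set $\liminf_j X_j$, which has measure one.
\end{proof}

\section{Colored kernels}
\label{sec:colored}

The degree is a continuous function on $T(W)$, so a connected space cannot be split into parts of different constant degrees. In this section, we introduce a substitute for such parts.

A {\em colored kernel} $\VV=(V;c_1,\ldots,c_N)$ consists of a kernel $V$ and bounded measurable real functions $c_i$ on its vertices, called {\em colors}. We write $c=(c_1,\ldots,c_N)$. A {\em colored graph} is a graph $H$ with a monomial $m_i$ in $N$ variables at each vertex $i$, and with a possibly empty list of {\em pairwise non-adjacent} roots. Its {\em value} in $\VV$ is obtained by integrating
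\[\prod_{ij\in E(H)}V(x_i,x_j)\prod_{i\in V(H)}m_i(c(x_i))\]
over the variables of the non-roots. If there are no roots, the value is called a {\em colored density}. An {\em expression} is a real linear combination of colored graphs with the same number of roots. Its {\em size} is the maximum, over these graphs, of the number of vertices plus the sum of the degrees of the monomials. A function is {\em expressible} in $\VV$ if it is almost everywhere equal to the value of an expression. A kernel without colors is the case $N=0$.

Expressions are closed under linear combinations, adding an unused variable and integrating out a variable. They are closed under products, since gluing two graphs along non-adjacent roots creates no multiple edges. For the same reason, if $h(x_1,\ldots,x_r,y)$ is given by an expression, then so is $\int V(x_i,y)h(x_1,\ldots,x_r,y)\dif y$. These operations do not depend on $\VV$.

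A {\em constraint} requires that the values of two expressions $h$ and $h'$ agree almost everywhere. It is equivalent to $\int(h-h')^2=0$, which is a linear equation in finitely many colored densities. A colored kernel is {\em finitely forcible} if, among all colored kernels with $N$ colors, finitely many of its colored densities determine all of them. To prove this for $\VV$, it is enough to give finitely many constraints that hold in $\VV$ and whose every solution is almost everywhere equal to $(V^\pi;c_1\circ\pi,\ldots,c_N\circ\pi)$ for a measure preserving map $\pi$.

The next lemma allows us to remove the colors.

\begin{lemma}
\label{lm:uncolor}
Let $\VV=(V;c_1,\ldots,c_N)$ be a finitely forcible colored kernel, and let
\[W(x,y)=V(x,y)+\Xi(c(x),c(y)),\]
where $\Xi$ is a polynomial symmetric in its two vector arguments. If every color $c_i$ is expressible in the uncolored kernel $W$, then $W$ is finitely forcible, even among all kernels. The orders of the graphs in the forcing family are bounded in terms of the degree of $\Xi$, the sizes of the colored graphs forcing $\VV$, and the sizes of the expressions for the colors.
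\end{lemma}

\begin{proof}
For any kernel $W'$, let $c'_i$ be the value in $W'$ of the expression for $c_i$. Let $V'(x,y)=W'(x,y)-\Xi(c'(x),c'(y))$ and $\VV'=(V';c'_1,\ldots,c'_N)$. Substitute these definitions into a colored density of $\VV'$ and expand. In each term, some edges are deleted and some graphs with one root are attached to vertices. Thus the colored density is a fixed linear combination of densities in $W'$ of simple graphs, with orders bounded as stated.

Collect the graphs arising from the colored densities that force $\VV$. If $W'$ and $W$ agree on them, then $\VV'$ and $\VV$ agree on all colored densities. Since $W'(x,y)=V'(x,y)+\Xi(c'(x),c'(y))$, every $t(H,W')$ is a fixed linear combination of colored densities of $\VV'$. Hence $t(H,W')=t(H,W)$.
\end{proof}

We also need an operator form of~\cite[Lemma 4]{KLNS}.

\begin{lemma}
\label{lm:C4}
Let $V$ and $V_0$ be kernels on the same space such that $V_0=\Pi V\Pi$ for an orthogonal projection $\Pi$ on $L_2$. If $t(C_4,V)=t(C_4,V_0)$, then $V=V_0$ almost everywhere.
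\end{lemma}

\begin{proof}
Take an orthonormal basis of eigenvectors $e$ of $V_0$, with eigenvalues $\lambda_e$, each lying in the range or in the null space of $\Pi$. We have $\lambda_e=\ip{Ve}{e}$ in the first case and $\lambda_e=0$ in the second. In both cases,
\[\|V^2e\|_2\ge\ip{V^2e}{e}=\|Ve\|_2^2\ge\lambda_e^2,\]
and equality in the last step implies $Ve=\lambda_ee$. Since $t(C_4,V)=\sum_e\|V^2e\|_2^2$ and $t(C_4,V_0)=\sum_e\lambda_e^4$, equality holds for every $e$.
\end{proof}

\section{Pentagon graphon}
\label{sec:construction}

In this section, we construct the graphon used for both theorems. The input consists of
\begin{itemize}
\item a Polish space $X$ with a bounded compatible metric $\dist$,
\item a Borel probability measure $\mu_0$ of full support and a row-continuous graphon $U$ on $(X,\mu_0)$, and
\item an open set $O$ and a non-isolated point $o\in O$, which is required to be a condensation point if $X$ is not compact.
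\end{itemize}
The output is a probability measure $\mu$ of full support that agrees with $\mu_0$ outside $O$, and a graphon $W$ on $(X,\mu)$ that agrees with $U$ on $(X\setminus O)^2$.

We call $W$ the {\em pentagon graphon} after five open sets $Z_j$, $j\in\ZZ_5$, whose rows store a sequence of test functions on $X$. The set $Z_j$ is linked to $Z_{j+1}$, and it stores the values of the test functions on $Z_{j+2}$. With five sets, these two roles do not conflict with the symmetry of $W$. Indices of objects indexed by $\ZZ_5$ are read modulo five.

\paragraph{The parts and the measure.}
Fix a continuous function $\chi:X\to[0,1]$ that is one outside $O$ and zero on an open neighborhood $O'$ of $o$. Choose a sequence of open balls with pairwise disjoint closures contained in $O'\setminus\{o\}$, with centers tending to $o$ and radii tending to zero. If $X$ is not compact, take condensation points as the centers. Name the balls $A_n$, $D_n$, $E_n$ for $n\ge0$ and $B_j$ for $j\in\ZZ_5$, and set
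\[Z_j=B_j\cup\bigcup_{n\equiv j}A_n,\qquad D=\bigcup_nD_n,\qquad E=\bigcup_nE_n.\]
These seven sets have pairwise disjoint closures in $X\setminus\{o\}$. Taking square roots of a partition of unity, we obtain continuous functions $\sigma_j:X\setminus\{o\}\to[0,1]$ with
\[\sum_{j\in\ZZ_5}\sigma_j^2=1,\qquad\sigma_j=1\mbox{ on }Z_{j+2},\qquad\sigma_0=1\mbox{ on }D,\qquad\sigma_1=1\mbox{ on }E.\]
We set $\sigma_j(o)=0$.

If $X$ is not compact, then $B_j$ contains a Cantor set; let $\nu_j$ be the coin-tossing measure on it. By Tietze's theorem, the binary expansion map on this set extends to a continuous function $\theta_j:X\to[0,1]$ vanishing outside $B_j$. The image of $\nu_j$ under $\theta_j$ is the Lebesgue measure. If $X$ is compact, set $\nu_j=0$ and $\theta_j=0$.

Let $\mu_1$ be the sum of the five measures $\nu_j$, an atom of mass one at the center of $D_0$, and an atom of mass $2^{-n}$ at the center of each $A_n$. Define
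\[\mu=\mu_0|_{X\setminus O}+\frac12\,\mu_0|_O+\frac{\mu_0(O)}{2\mu_1(X)}\,\mu_1.\]
From now on, integrals over $X$ are taken with respect to $\mu$. Note that $\mu\le\mu_0$ outside $O'$.

Choose continuous functions $\psi_n:X\to[0,1]$ and $\phi_n:X\to[0,2^{-n}]$ vanishing outside $A_n$, such that $\phi_n=2^{-n}$ at the center of $A_n$ and $\psi_n=1$ wherever $\phi_n>0$. Then $\|\phi_n\|_2^2$ is at least a fixed positive multiple of $8^{-n}$.

\paragraph{The test functions.}
Let $g$ and $\iota$ be given by Lemma~\ref{lm:coordinate} for $\mu$. After an affine change, we may assume that $|g|\le1$ and $g(o)=0$. Put
\[\eta=\sqrt{|g|+\dist(\cdot,o)}\qquad\mbox{and}\qquad k_p=\frac1{2-pg}\quad\mbox{for }p\in[-1,1].\]

An {\em orbit} is a sequence $(a_m)_{m\ge0}$ in $[-1,1]$ with $a_{m+1}=2a_m^2-1$. Fix three orbits $(p_m)$, $(q_m)$ and $(z_m)$ such that $(p_m,q_m,z_m)$ visits every non-empty open subset of $[-1,1]^3$ infinitely often. To find them, note that $(\cos(2^{m+1}\pi s))_m$ is an orbit for every $s$, and take three numbers $s$ in whose binary expansions every triple of words of equal length occurs at a common position infinitely often.

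Let $\ell_0,\ell_1,\ldots:X\to[0,1]$ be continuous functions separating the points of $X$. Set $h_0=0$ and, for $m\ge0$ and $i\in[5]$,
\[h_{10m+i}=\frac{k_{p_m}+k_{q_m}-1}{\eta},\qquad h_{10m+5+i}=\eta\,\ell_m,\]
where all $h_n$ are zero at $o$. Since $|k_p-1/2|\le|g|/2$, we have $|h_n|\le\eta$. So $\sigma_jh_n$ and $\sigma_j\eta$ are continuous on all of $X$.

Let $(e_i)_{i\ge1}$ be a closed embedding of $X$ in $\RR^{\NN}$. Let $\Lambda_i:[0,1]\to[0,2^{-i}]$ be continuous and positive exactly on $(2^{-i},2^{1-i})$, and put
\[\Phi(s,y)=\sum_{i\ge1}\Lambda_i(s)\cos(e_i(y)s).\]
Define bounded continuous functions on $X^2$ by
\begin{align*}
R(x,y)&=\sum_{n\ge0}\phi_n(x)\bigl(\phi_{n+1}(y)+\sigma_n(y)h_n(y)\bigr)+\sum_{j\in\ZZ_5}\Phi(\theta_j(x),y)\,\sigma_j(y)\eta(y),\\
Q(x,y)&=R(x,y)+R(y,x).
\end{align*}
If $R(x,y)\ne0$, then $x\in Z_j$ for some $j$, and $y\in Z_{j+1}$ or $\sigma_j(y)\ne0$. Consequently, if $x\in Z_j$ and $R(y,x)\ne0$, then $y\in Z_{j+3}\cup Z_{j+4}$. As $\sigma_j$ vanishes on $Z_{j+1}\cup Z_{j+3}\cup Z_{j+4}$, we get
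\begin{align}
Q(x,y)&=\phi_n(x)\phi_{n+1}(y)&&\mbox{if $x\in A_n$ and $y\in Z_{n+1}$,}\label{eq:Qa}\\
Q(x,y)&=\phi_n(x)\sigma_n(y)h_n(y)&&\mbox{if $x\in A_n$ and $\sigma_n(y)\ne0$,}\label{eq:Qb}\\
Q(x,y)&=\Phi(\theta_j(x),y)\,\sigma_j(y)\eta(y)&&\mbox{if $x\in B_j$ and $\sigma_j(y)\ne0$.}\label{eq:Qc}
\end{align}

\paragraph{The kernel $V$.}
We next create a null space, which will later be used to store the colors. Choose bounded continuous functions $\beta$ and $\beta^*$ that vanish outside $D$ and $E$, respectively, and that take infinitely many values each. We also require that $\int\beta=0$ and that $\beta=1$ at the center of $D_0$. Suitable weighted sums of bump functions on the balls have these properties. Since $\mu$ has full support, the powers of $\beta$ are linearly independent in $L_2(\mu)$, and so are those of $\beta^*$. Let $\gamma_1,\ldots,\gamma_{90}$ be an orthonormal basis of the span of $\beta,\beta^2,\ldots,\beta^{90}$, and obtain $\gamma^*_1,\ldots,\gamma^*_{90}$ from $\beta^*$ in the same way.

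The continuous function $\alpha_i=Q\gamma_i$ vanishes outside $Z_0$, and $Q\gamma_i^*$ vanishes outside $Z_1$. Since $Z_0$, $D$ and $E$ are disjoint, the kernel
\[\widetilde Q=Q+\sum_{i=1}^{90}\alpha_i\odot(\gamma_i^*-\gamma_i)\]
satisfies
\begin{equation}
\label{eq:move}
\widetilde Q\gamma_i=0\qquad\mbox{and}\qquad\widetilde Q\gamma_i^*=Q\gamma_i^*+\alpha_i.
\end{equation}
Given $\delta,\lambda>0$ and a polynomial $P$, define
\begin{gather*}
V(x,y)=\tfrac12+\chi(x)\chi(y)\left(U(x,y)-\tfrac12\right)+\delta\widetilde Q(x,y),\\
d=V1+\lambda\beta,\qquad v=P(d),\qquad u=\lambda+\ip{Vv}{1}-Vv.
\end{gather*}
The row map of $V$ is continuous because $\mu\le\mu_0$ where $\chi\ne0$. Hence $d$, $v$ and $u$ are bounded and continuous. Note that $\int u=\lambda$. We fix the parameters using the next lemma.

\begin{lemma}
\label{lm:parameters}
One can choose $\delta$, $\lambda$ and $P$ so that $\ip v\beta=1$, $\ip uv\ne0$ and $\sup|\delta\widetilde Q+\beta\odot u|<1/2$. If $U\equiv1/2$, then $P$ can be chosen of degree one.
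\end{lemma}

\begin{proof}
Let $\lambda_0=1/(20\sup|\beta|)\le1/20$. The third condition holds whenever $\lambda\le2\lambda_0$, $|\delta\widetilde Q|\le\lambda_0/10$ and $|u|\le2\lambda$.

Fix $\delta$ with $|\delta\widetilde Q|\le\lambda_0/10$, and let $x_0$ be the center of $D_0$. The sets $\{x:\beta(x)\ne1,\ d(x)=d(x_0)\}$ are disjoint for distinct values of $\lambda$, so we can fix $\lambda\in[\lambda_0,2\lambda_0]$ for which this set is null. The set $G=\{x:d(x)=d(x_0)\}$ contains the atom $x_0$, and $\beta=1$ almost everywhere on $G$. In particular, almost all of $G$ lies in $D$.

Suppose for a moment that $v$ were $1_G/\mu(G)$. Then $\ip v\beta=1$ and $|Vv-1/2|\le\lambda/10$. This would give $|u-\lambda|\le\lambda/5$ and $\ip uv\ge4\lambda/5$. Now $1_G$ is the $L_1$-limit of $(1-s(d-d(x_0))^2)^n$ for a small $s>0$, and $u$ depends continuously, in the supremum norm, on $v\in L_1$. So a sufficiently good polynomial approximation, rescaled to have $\ip v\beta=1$, meets all the requirements.

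If $U\equiv1/2$, take instead $\lambda=\lambda_0$ and $v=s\bigl(1+(d-1/2)/(\lambda\|\beta\|_2^2)\bigr)$, with $s$ chosen so that $\ip v\beta=1$. As $\delta\to0$, we have $d\to1/2+\lambda\beta$, $s\to1$, $v\to1+\beta/\|\beta\|_2^2$ and $u\to\lambda$, all uniformly. Hence $\ip uv\to\lambda$, and every sufficiently small $\delta$ works.
\end{proof}

\paragraph{The base colors.}
Define
\[\kappa_j=\sum_{n\equiv j}2^{-n}\psi_n,\qquad L=\sum_{n\ge0}2^{-2n-1}\phi_n\otimes\phi_{n+1},\qquad M=\sum_{n\ge0}2^{-n}\phi_n\otimes(\sigma_n^2\eta h_n).\]
The sets $J_m=\{x:\phi_{10m}(x)>0\}$, $m\ge0$, will be called {\em cells}, and $J$ denotes their union. Let $\rho=\sum_m2^{-m^2}\phi_{10m}$ and $\rho_0=\phi_0$. For a bounded sequence $a=(a_m)$, let
\[\widehat a=\sum_{m\ge0}a_m2^{-m^2}\phi_{10m}.\]
This continuous function equals $a_m\rho$ on $J_m$ and vanishes outside $J$.

Since the functions $\phi_n$ have disjoint supports,
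\[L^iM=\sum_na_{n,i}\,\phi_n\otimes(\sigma_{n+i}^2\eta h_{n+i})\quad(i\in[5]),\qquad L^{10}=\sum_nb_n\,\phi_n\otimes\phi_{n+10}\]
for some positive numbers $a_{n,i}$ and $b_n$. On $J_m$ we have $L^{10}\rho=\varepsilon_m\rho$, where $\varepsilon_m=2^{-2m-1}b_{10m}\|\phi_{10m+10}\|_2^2$. By the lower bound on $\|\phi_n\|_2$, the numbers $a_{10m,i}$ and $\varepsilon_m$ decrease at most exponentially in $m$. Therefore the series
\[\omega_0=\sum_m\frac{2^{-m^2}}{\varepsilon_m}\,\phi_{10m},\qquad\omega_i=\sum_m\frac{2^{-m^2}}{a_{10m,i}}\,\psi_{10m}\quad(i\in[5])\]
converge uniformly. Set
\[S(x,y)=\omega_0(x)\,(L^{10})(x,y),\qquad K(x,y)=\rho(x)+\sum_{i=1}^5\omega_i(x)\,(L^iM)(x,y).\]
Both functions vanish if $x\notin J$. The choice of $\omega_0,\ldots,\omega_5$ and the identity $\sum_j\sigma_j^2=1$ on $X\setminus\{o\}$ give
\begin{gather}
S\rho=\rho^2,\qquad S(x,y)\ne0\iff(x,y)\in\bigcup_mJ_m\times J_{m+1},\label{eq:S}\\
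K(x,y)=\rho(x)\bigl(k_{p_m}(y)+k_{q_m}(y)\bigr)\qquad\mbox{for $x\in J_m$ and $y\in X$.}\label{eq:K}
\end{gather}
The {\em base colors} $c_1,\ldots,c_{28}$ are the bounded continuous functions
\[1,\ g,\ \overline g,\ \beta,\ \beta^*,\ u,\ v,\ \rho,\ \rho_0,\ \widehat p,\ \widehat q,\ \widehat z,\quad\omega_0,\ldots,\omega_5,\quad\kappa_j\mbox{ and }\sigma_j\eta\ \ (j\in\ZZ_5),\]
where $c_1=1$ and $\overline g=\sqrt{1-g^2}$.

\paragraph{The code colors.}
The remaining colors record a description of $V$ and of the base colors. For $p,q\in[-1,1]$, let
\begin{equation}
\label{eq:F}
F_0(p,q)=\ip{k_p+k_q}{V(k_p+k_q)},\qquad F_i(p,q)=\ip{k_p+k_q}{c_i}\quad(i\in[28]).
\end{equation}
Fix a number $\Delta$ larger than all values of $|F_0|,\ldots,|F_{28}|$. The map $s\mapsto2s^2-1$ sends each of $[-1,0]$ and $[0,1]$ onto $[-1,1]$. By compactness, there is an orbit that visits these two intervals in any prescribed order. Hence, for each $i\in\{0,\ldots,28\}$, there are an orbit $r^i$ and a bounded non-negative sequence $w^i$ with
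\begin{equation}
\label{eq:code}
r^i_m\bigl(F_i(p_m,q_m)-\Delta z_m\bigr)=(w^i_m)^2\qquad\mbox{for all }m\ge0.
\end{equation}
The {\em code colors} $c_{29},\ldots,c_{86}$ are the $58$ functions $\widehat{r^i}$ and $\widehat{w^i}$. We put $\VV=(V;c_1,\ldots,c_{86})$.

\paragraph{The graphon $W$.}
Choose orthonormal functions $\xi_1,\ldots,\xi_{86}$ in the span of $\gamma_1,\ldots,\gamma_{90}$ that are orthogonal to $1$, $\beta$, $u$ and $v$. Obtain $u_i$ from $c_i$ by subtracting its orthogonal projection onto the span of $1,v,\xi_1,\ldots,\xi_{86}$. The pentagon graphon is
\begin{equation}
\label{eq:W}
W=V+\beta\odot u+\delta'\sum_{i=1}^{86}\xi_i\odot u_i,
\end{equation}
where $\delta'>0$ is small. If $x$ or $y$ lies in $O'$, then $W(x,y)\in[0,1]$ by Lemma~\ref{lm:parameters} and the choice of $\delta'$. Otherwise, $W(x,y)=1/2+\chi(x)\chi(y)(U(x,y)-1/2)$. So $W$ is a row-continuous graphon that agrees with $U$ on $(X\setminus O)^2$. The difference $W(x,y)-V(x,y)$ is a symmetric polynomial of degree at most $180$ in $c(x)$ and $c(y)$.

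\begin{lemma}
\label{lm:recover}
Every color of $\VV$ is expressible in $W$, by an expression of size bounded in terms of the degree of $P$. Any two points of $X$ whose rows in $W$ agree almost everywhere have the same colors.
\end{lemma}

\begin{proof}
We have $V\xi_i=0$, because $\int\xi_i=0$, $\chi\xi_i=0$, and $\widetilde Q\xi_i=0$ by~\eqref{eq:move}. Using $\int\beta=0$, $\int u=\lambda$, $\ip v\beta=1$ and the orthogonality conditions, we get the following identities at every point of $X$:
\begin{align*}
W1&=V1+\lambda\beta=d,\\
Wv&=Vv+u+\ip uv\beta=\lambda+\ip{Vv}{1}+\ip uv\beta,\\
W\xi_i&=\delta'u_i.
\end{align*}
The first one expresses $d$, and hence $v=P(d)$. The second expresses $\beta$, and hence all the $\xi_i$. The third expresses $u_i$, and hence $c_i$. The resulting formula for $c_i(x)$ depends on $x$ only through integrals against the row of $x$.
\end{proof}

We can now identify the space of typical vertices of the pentagon graphon.

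\begin{proposition}
\label{prop:embedding}
The row map of $W$ is a closed embedding of $X$ in $L_1(\mu)$.
\end{proposition}

\begin{proof}
Let $Z=\bigcup_jZ_j$. The functions $\chi$, $\gamma_i$ and $\gamma^*_i$ vanish on $Z$. So on $Z\times X$, the difference $W(x,y)-\delta Q(x,y)$ is a finite sum of terms $a(x)b(y)$, with $a$ bounded and $b$ a polynomial in the colors.

Suppose that $y$ and $y'$ have the same row. They have the same colors by Lemma~\ref{lm:recover}, so $Q(x,y)=Q(x,y')$ for almost every $x\in Z$. Multiply this by the color $\sigma_n\eta$ and take $x$ to be the atom at the center of $A_n$. By~\eqref{eq:Qb}, the function $\sigma_n^2\eta h_n$ has the same value at $y$ and $y'$. Summing over $n=10m+6,\ldots,10m+10$ shows the same for $\eta^2\ell_m$, and it also holds for $\eta^2=\sum_j(\sigma_j\eta)^2$. If $\eta(y)=0$, then $y=y'=o$. Otherwise, $\ell_m(y)=\ell_m(y')$ for all $m$, and again $y=y'$.

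The row map is thus continuous and injective. It remains to show that a sequence $(y_n)$ whose rows converge has a convergent subsequence. We may assume that $X$ is not compact and, passing to a subsequence, that every color converges along $(y_n)$. Then $Q(\cdot,y_n)$ converges in $L_1(Z)$. If $\eta(y_n)\to0$, then $y_n\to o$. Otherwise, $\sigma_j(y_n)\eta(y_n)$ has a positive limit for some $j$. Since $\mu$ dominates a positive multiple of $\nu_j$, it follows from~\eqref{eq:Qc} that $\Phi(\cdot,y_n)$ converges in $L_1[0,1]$. Hence so does $\Lambda_i(s)\cos(e_i(y_n)s)$, for every $i$.

Suppose that $|e_i(y_n)|\to\infty$ along a subsequence. By the Riemann--Lebesgue lemma, the functions $\Lambda_i(s)\cos(e_i(y_n)s)$ then tend weakly to zero, while their $L_1$-norms are at least
\[\int_0^1\Lambda_i(s)\cos^2(e_i(y_n)s)\dif s\longrightarrow\frac12\int_0^1\Lambda_i(s)\dif s>0.\]
This contradicts their convergence in $L_1$. So each coordinate $e_i$ is bounded along $(y_n)$. As $(e_i)_{i\ge1}$ is a closed embedding in $\RR^{\NN}$, the sequence has a convergent subsequence.
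\end{proof}

\section{Constraints}
\label{sec:constraints}

This section lists the constraints that force the colored kernel $\VV$. We first check that the functions $S$ and $K$ may be used in them.

\begin{lemma}
\label{lm:express}
The functions $S$ and $K$ are expressible in $(V;c_1,\ldots,c_{28})$ by expressions of size bounded by an absolute constant.
\end{lemma}

\begin{proof}
An {\em edge function} is a finite sum of terms $a(x)V(x,y)b(y)$ and $a(x)b(y)$ with $a$ and $b$ expressible. An operator product of two or more edge functions is expressible, since the ends of a path with at least two edges are not adjacent. So it is enough to show that $L$ and $M$ are edge functions.

As $\kappa_j\chi=0$, the function $\kappa_j(x)\widetilde Q(x,y)=\kappa_j(x)(V(x,y)-1/2)/\delta$ is an edge function. Since $Q\gamma_i^*$ vanishes on $Z_0$, the identity~\eqref{eq:move} shows that $\kappa_0\alpha_i=\kappa_0\cdot(\widetilde Q\gamma_i^*)$ is expressible. For $j\ne0$ we have $\kappa_j\alpha_i=0$. Therefore
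\[\kappa_j(x)Q(x,y)=\kappa_j(x)\widetilde Q(x,y)-\sum_{i=1}^{90}\kappa_j(x)\alpha_i(x)\bigl(\gamma_i^*(y)-\gamma_i(y)\bigr)\]
is an edge function. Finally, \eqref{eq:Qa} and~\eqref{eq:Qb} give
\[L(x,y)=\sum_{j}\kappa_j(x)Q(x,y)\kappa_{j+1}(y),\qquad M(x,y)=\sum_{j}\kappa_j(x)Q(x,y)\sigma_j(y)\eta(y).\]
Only the coefficients of the resulting expressions depend on the input.
\end{proof}

Fix such expressions for $S$ and $K$. In the constraints below, the name of a color stands for the corresponding color of the kernel being tested. The numbers $\Delta$ and $a_0$ are the constants chosen in Section~\ref{sec:construction}. There are six groups.

\begin{description}
\item[Group 1: Range constraints.] These are $c_1=1$ and $g^2+\overline g^2=1$.

\item[Group 2: Density constraints.] The quantities $t(C_4,V)$, $\int\rho_0\rho$, $\int c_i^2$ for $i\in[86]$, and $\int\widehat{w^i}$ for $0\le i\le28$ have the same values as in $\VV$.

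\item[Group 3: Successor constraint.] This is $\int S(x,y)\rho(y)\dif y=\rho(x)^2$.

\item[Group 4: Orbit constraints.] For each of the orbits $a\in\{p,q,z,r^0,\ldots,r^{28}\}$,
\begin{gather*}
\rho_0(x)\bigl(\widehat a(x)-a_0\rho(x)\bigr)=0,\\
S(x,y)\Bigl(\rho(x)^2\,\widehat a(y)-\rho(y)\bigl(2\widehat a(x)^2-\rho(x)^2\bigr)\Bigr)=0.
\end{gather*}

\item[Group 5: Resolvent constraint.] With $N_a(x,y)=2\rho(x)-\widehat a(x)g(y)$,
\[K(x,y)N_p(x,y)N_q(x,y)=\rho(x)^2\bigl(N_p(x,y)+N_q(x,y)\bigr).\]

\item[Group 6: Sign constraints.] Let
\begin{align*}
\Psi_0(x)&=\iint K(x,y)V(y,y')K(x,y')\dif y\dif y',\\
\Psi_i(x)&=\rho(x)\int K(x,y)c_i(y)\dif y\qquad(i\in[28]).
\end{align*}
For $0\le i\le28$, we require
\[\widehat{r^i}(x)\bigl(\Psi_i(x)-\Delta\rho(x)\widehat z(x)\bigr)=\rho(x)\,\widehat{w^i}(x)^2.\]
\end{description}

All the constraints hold in $\VV$. This is clear for Groups 1 and 2. Groups 3 and 4 follow from~\eqref{eq:S} and the definition of an orbit, Group 5 from~\eqref{eq:K}, and Group 6 from~\eqref{eq:K} and~\eqref{eq:code}. The sizes of the expressions involved are bounded by an absolute constant.

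\section{Forcing}
\label{sec:forcing}

We now prove that the constraints determine $\VV$. Let $\VV'=(V';c'_1,\ldots,c'_{86})$ be a colored kernel on a space $\Omega$ that satisfies them. We may assume that $V'$ and the colors are Borel. A prime marks the colors of $\VV'$ and the values of expressions in $\VV'$. Group 1 gives $|g'|\le1$ almost everywhere. So we can put $k'_p=1/(2-pg')$ and define continuous functions $F'_i$ on $[-1,1]^2$ from $\VV'$ as in~\eqref{eq:F}.

The first claim extracts from $\VV'$ a single sequence of vertices that follows the cells. We do not yet need to know the measures of the cells.

\begin{claim}
\label{cl:chain}
For all $m\ge0$ and $0\le i\le28$, we have $r^i_m\bigl(F'_i(p_m,q_m)-\Delta z_m\bigr)\ge0$.
\end{claim}

\begin{proof}
Call $x\in\Omega$ {\em good} if $\rho'(x)\ne0$, the constraints with one variable hold at $x$, and those with two variables hold at $(x,y)$ for almost every $y$. Almost every $x$ with $\rho'(x)\ne0$ is good. Since $\int\rho'_0\rho'>0$, there is a good vertex $x_0$ with $\rho'_0(x_0)\ne0$. If $x_m$ is good, then the successor constraint shows that $S'(x_m,y)\rho'(y)\ne0$ for a set of $y$ of positive measure. Choose a good vertex $x_{m+1}$ in this set such that the orbit constraints hold at $(x_m,x_{m+1})$.

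By induction, the orbit constraints give $\widehat a\,'(x_m)=a_m\rho'(x_m)$ for every orbit $a$ in Group 4. In particular, $N'_p(x_m,y)=\rho'(x_m)(2-p_mg'(y))\ne0$ for almost every $y$, and likewise for $q$. The resolvent constraint now yields
\[K'(x_m,\cdot)=\rho'(x_m)\bigl(k'_{p_m}+k'_{q_m}\bigr)\]
almost everywhere. So $\Psi'_i(x_m)=\rho'(x_m)^2F'_i(p_m,q_m)$. Dividing the sign constraint at $x_m$ by $\rho'(x_m)^3$ shows that the quantity in the claim is a square.
\end{proof}

\begin{claim}
\label{cl:moments}
For all integers $n,n'\ge0$ and all $i\in[28]$,
\[\ip{(g')^n}{V'(g')^{n'}}=\ip{g^n}{Vg^{n'}}\qquad\mbox{and}\qquad\ip{(g')^n}{c'_i}=\ip{g^n}{c_i}.\]
\end{claim}

\begin{proof}
We first show that $F'_i=F_i$ for $0\le i\le28$. Suppose that they differ at $(p,q)$. As $|F_i|<\Delta$, there is $z\in(-1,1)$ such that $\Delta z$ lies strictly between the two values. By continuity and the choice of the three orbits, the numbers $F_i(p_m,q_m)-\Delta z_m$ and $F'_i(p_m,q_m)-\Delta z_m$ have a negative product for infinitely many $m$. By~\eqref{eq:code} and Claim~\ref{cl:chain}, $r^i_m=0$ for each such $m$. This is impossible, since a zero in an orbit is followed by $-1,1,1,\ldots$.

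Next, observe that
\[2\ip{k_p}{Vk_q}=F_0(p,q)-\tfrac14F_0(p,p)-\tfrac14F_0(q,q),\qquad2\ip{k_p}{c_i}=F_i(p,p),\]
and that the same identities hold in $\VV'$. Expand $k_p=\sum_n2^{-n-1}p^ng^n$, and $k'_p$ likewise. The claim follows by comparing the coefficients of the power series in $p$ and $q$.
\end{proof}

\begin{claim}
\label{cl:base}
There is a measure preserving map $\pi:\Omega\to X$ such that $V'=V^\pi$ and $c'_i=c_i\circ\pi$ for $i\in[28]$, almost everywhere.
\end{claim}

\begin{proof}
Since $c'_1=1$, Claim~\ref{cl:moments} shows that the bounded functions $g'$ and $g$ have the same moments, and hence the same distribution. Therefore $\pi=\iota\circ g'$ is measure preserving, and $g\circ\pi=g'$ almost everywhere. Every function in $L_2(\mu)$ is almost everywhere a function of $g$, so the polynomials in $g$ are dense in $L_2(\mu)$. Thus the polynomials in $g'$ are dense in the closed subspace $\{h\circ\pi:h\in L_2(\mu)\}$ of $L_2(\Omega)$.

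Let $\Pi$ be the orthogonal projection onto this subspace. Claim~\ref{cl:moments} says that $\Pi c'_i=c_i\circ\pi$ and $\Pi V'\Pi=V^\pi$. The density constraints give $\|c'_i\|_2=\|c_i\circ\pi\|_2$, so $c'_i=c_i\circ\pi$. They also give $t(C_4,V')=t(C_4,V^\pi)$, so $V'=V^\pi$ by Lemma~\ref{lm:C4}.
\end{proof}

\begin{claim}
\label{cl:code}
The code colors also satisfy $c'_i=c_i\circ\pi$ almost everywhere.
\end{claim}

\begin{proof}
All equalities in this proof hold almost everywhere. The expressions for $S$ and $\Psi_i$ use only base colors, so $S'=S^\pi$ and $\Psi'_i=\Psi_i\circ\pi$ by Claim~\ref{cl:base}. Fix $i\in\{0,\ldots,28\}$, and write $r$ and $w$ for the colors $\widehat{r^i}$ and $\widehat{w^i}$.

The first orbit constraint gives $r'=r\circ\pi$ on $\pi^{-1}(J_0)$. The cells have positive measure, and $S$ is non-zero on $J_m\times J_{m+1}$. So the second orbit constraint carries this equality from $\pi^{-1}(J_m)$ to $\pi^{-1}(J_{m+1})$, and it holds on $\pi^{-1}(J)$. The sign constraint then gives $|w'|=w\circ\pi$ on $\pi^{-1}(J)$.

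The colors $r$ and $w$ vanish outside $J$, and they have the same $L_2$-norms as $r'$ and $w'$, respectively. Hence $r'$ and $w'$ vanish outside $\pi^{-1}(J)$. Finally, $\int w'=\int w=\int|w'|$, so $w'\ge0$ and $w'=w\circ\pi$.
\end{proof}

Claims~\ref{cl:base} and~\ref{cl:code} show that $\VV$ is finitely forcible, by colored graphs of absolutely bounded size. By~\eqref{eq:W} and Lemma~\ref{lm:recover}, we can apply Lemma~\ref{lm:uncolor}. The resulting bound on the orders of the graphs depends only on the degree of $P$, which is one when $U\equiv1/2$. We have proved the following.

\begin{corollary}
\label{cor:forcible}
Every pentagon graphon is finitely forcible. There is an absolute constant $n_0\ge3$ such that every pentagon graphon obtained from $U\equiv1/2$ is forced by the graphs with at most $n_0$ vertices.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\FF$ consist of the graphs with at most $n_0$ vertices. Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lm:pure}. Assume (iii).

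If $X$ is uncountable, let $o$ be a condensation point. If $X$ is countably infinite, it is compact, and we let $o$ be any non-isolated point. In both cases, take $O=X$, $U\equiv1/2$, and a probability measure $\mu_0$ with a dense set of atoms. Let $W$ be the pentagon graphon, and let $\pi:[0,1]\to(X,\mu)$ be measure preserving. Then $W^\pi$ is forced by $\FF$ by Corollary~\ref{cor:forcible}, and $T(W^\pi)$ is homeomorphic to $X$ by Proposition~\ref{prop:embedding} and~\eqref{eq:T}.

If $X$ has $n$ points, let $W$ be the disjoint union of $n$ cliques of measure $1/n$. Let $W'$ be a graphon with the same densities of the edge, the two-edge path and the triangle, namely $1/n$, $1/n^2$ and $1/n^2$. Almost all degrees in $W'$ equal $1/n$, and $W'(x,y)W'(x,z)(1-W'(y,z))=0$ almost everywhere. So for almost every $x$, the set $\{y:W'(x,y)>0\}$ is a clique of measure at least $1/n$. By the degree condition, it has measure exactly $1/n$ and no edges to its complement. Splitting off such cliques one at a time shows that $W'$ is also a disjoint union of $n$ cliques of equal measure.
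\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modify}]
Let $X$, $\mu_0$, $\pi$ and $\overline U$ be as in Lemma~\ref{lm:pure}. If $X$ is finite, then $U$ is a step function. Step graphons are finitely forcible~\cite{LSos}, so we take $W=U$.

Suppose that an uncountable open set $O\subseteq X$ is given, and choose a condensation point $o\in O$. Let $W_0$ be the pentagon graphon built from $\overline U$, with its measure $\mu$. Let $Y=\pi^{-1}(X\setminus O)$. Since $\mu$ and $\mu_0$ agree outside $O$, there is a measure preserving map $\pi':[0,1]\to(X,\mu)$ equal to $\pi$ on $Y$. The graphon $W=W_0^{\pi'}$ agrees with $U$ almost everywhere on $Y\times Y$. It is finitely forcible by Corollary~\ref{cor:forcible}, and $T(W)$ is homeomorphic to $X$ by Proposition~\ref{prop:embedding} and~\eqref{eq:T}. This proves the second assertion. It also proves the first one for uncountable $X$: some condensation point is not an atom of $\mu_0$, and a small ball $O$ around it has $\mu_0(O)<\varepsilon$.

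Finally, let $X$ be countably infinite, and hence compact. Choose distinct atoms $x_1,\ldots,x_n$ of $\mu_0$ with total mass at least $1-\varepsilon$. This mass is less than one because $\mu_0$ has full support. By Baire's theorem, the isolated points are dense in $X$, so there are distinct isolated points $x'_1,\ldots,x'_n$. We apply the construction to a probability measure of full support that gives mass $\mu_0(\{x_i\})$ to $x'_i$, and to the graphon that equals $\overline U(x_i,x_j)$ at $(x'_i,x'_j)$ and $1/2$ elsewhere. We take $O=X\setminus\{x'_1,\ldots,x'_n\}$ and any non-isolated point $o$. The proof ends as before, with $Y=\pi^{-1}(\{x_1,\ldots,x_n\})$ and with $\pi'$ equal to $x'_i$ on $\pi^{-1}(x_i)$.
\end{proof}

\section{Conclusion}

Lov\'asz and Szegedy~\cite{LS11} also considered forcing among all bounded real-valued kernels. Neither Lemma~\ref{lm:uncolor} nor Section~\ref{sec:forcing} assumes that the competing kernel takes values in $[0,1]$. So whenever the space is infinite, the graphons that we obtain in Theorems~\ref{thm:main} and~\ref{thm:modify} are finitely forcible in this stronger sense.

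The forcing family in Theorem~\ref{thm:main} is fixed, while the one in Theorem~\ref{thm:modify} depends on the input through the degree of $P$. Such a dependence cannot be avoided, since it is already necessary in the universality theorem of~\cite{KLNS}, as shown there.

The space $T(W)$ carries a second metric, the similarity distance of~\cite{LS10}, which is at most the $L_1$-distance. When $T(W)$ is compact, the two metrics therefore define the same topology. Hence every non-empty compact metrizable space also arises from a finitely forcible graphon when the similarity distance is used.

Our results concern only the topology of $T(W)$; we control neither its metric nor its measure exactly. In particular, we added atoms to keep the cells from shrinking too quickly for the successor constraint to hold. We do not know whether, for every graphon $U$, there are a finitely forcible graphon $W$ and a {\em measure preserving} homeomorphism between $T(U)$ and $T(W)$. A natural test case is a convergent sequence of atoms whose masses decrease extremely fast.

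\end{document}
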